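\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist{itemsep=0pt,topsep=5pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\nonCM}{\textup{non-CM}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\N}{N}

\title{A Short Proof of the Classification of Rank 2 Unit Shapes}
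\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The units of a number field with three infinite places form a plane lattice, whose similarity class is the \emph{unit shape} of the field. Cruz, Holmes, Jalalvand, Nunez Lon-Wo, Scheidler and Tran sorted many of these shapes by Galois group into three types: hexagonal, transcendental on the boundary of the fundamental domain, and (under the Weak Schanuel Conjecture) generic in its interior. We give a short proof of their classification, without the unit lattice of the Galois closure, regulator bounds or symbolic computation. One case of the original statement, that of CM sextic fields with group $A_4\times C_2$, is incorrect, and we determine the possible shapes in that case. Our argument also shows unconditionally that the shapes of the third type are transcendental. Finally, we shorten the conditional proof that a totally imaginary non-CM $D_6$ sextic field is determined by its unit shape.

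\medskip
\noindent\emph{Keywords:} Log unit lattice, unit shape, logarithms of algebraic numbers.

\noindent\emph{2020 Mathematics Subject Classification:} 11R27, 11H06, 11R21, 11J81.
\end{abstract}

\tableofcontents

\section{Introduction}

Dirichlet's unit theorem attaches to a number field $F$ a Euclidean lattice $\Lambda_F$, the \emph{log unit lattice}. The regulator measures the size of this lattice, and what remains after forgetting size and position is the \emph{unit shape}. In unit rank~$2$ the shape is a point $z=x+iy$ of the region
\[
\cS_2=\{x+iy : 0\le x\le 1/2,\ y>0,\ x^2+y^2\ge 1\}.
\]
One would like to know where this point lies and which algebraic equations its coordinates satisfy. Cruz \emph{et al.}\ \cite[Theorem~4.5]{CHJNST} answered both questions for many families of fields, in terms of the signature and the Galois group $G$ of the Galois closure. The purpose of this paper is to give a simpler proof of their theorem.

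\subsection{Main results}

\subsubsection{The classification by Galois group.}

The classification is Theorem~\ref{thm:main} below. Three steps carry the weight of the proof in \cite{CHJNST}, and we replace each by an elementary observation.
\begin{itemize}
\item \emph{Generic shapes.} The proof of \cite[Proposition~4.22]{CHJNST} takes a weak Minkowski unit in the rank~$5$ unit lattice of the Galois closure of a cubic field. It then checks by symbolic computation that a map from a $5$-dimensional space to the space of Gram matrices is dominant. We use instead that two conjugates of a non-Galois cubic field meet in~$\Q$.
\item \emph{Transcendence on the boundary.} For sextic fields, \cite[Lemma~4.16 and Proposition~4.17]{CHJNST} rely on relative norms and an orthogonal decomposition of the unit lattice of the Galois closure. We use instead that a number of absolute value~$1$ generates a field stable under complex conjugation.
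\item \emph{Finiteness on the lower arc.} The proof of \cite[Corollary~4.14]{CHJNST} invokes the finiteness of the set of non-CM fields of bounded regulator. We use instead that there are finitely many integer polynomials of bounded degree with bounded coefficients.
\end{itemize}
Tables of transitive groups are not needed either, since Sylow's theorem supplies the subfields. Beyond a first course in algebraic number theory, our proof of the assertions made in \cite[Theorem~4.5]{CHJNST} quotes only the Gelfond--Schneider theorem. By also quoting Baker's theorem we obtain an addition: the transcendence of the shapes of the third type, which is conditional in \cite{CHJNST}, holds unconditionally.

\subsubsection{A correction.}

Part~3 of \cite[Theorem~4.5]{CHJNST} lists the CM sextic fields with $G\cong A_4\times C_2$ among those whose shapes are interior and transcendental. The proof given there assumes that the cubic subfield is not Galois, but for this group it is cyclic. We show in Proposition~\ref{prop:exception} that such fields exist and that their shapes are algebraic points of the boundary. This case must therefore be removed from part~3. Every other assertion of the theorem is proved here in full.

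\subsubsection{Non-CM \texorpdfstring{$D_6$}{D6} sextic fields.}

Under the Four Exponentials Conjecture, the unit shape determines a totally imaginary non-CM $D_6$ sextic field \cite[Theorem~5.6]{CHJNST}. Section~\ref{sec:D6} gives a short proof of this result too, by recovering the Galois closure from a single logarithm. The classification does not depend on that section.

\subsection{Previous work on unit shapes}

In rank~$2$, the principle that a symmetry of order~$3$ forces the hexagonal shape appears in work of Terr \cite{Terr} and of Tran and Tian \cite{TT}. Our treatment of the hexagonal case is this standard argument. Chari \emph{et al.}\ \cite{RNT} proved part~2 of Theorem~\ref{thm:main} for $D_4$ quartic fields of signature $(2,1)$. Two ideas in Section~\ref{ss:boundary} are theirs, and were carried over to sextic fields in \cite{CHJNST}: the relative automorphism acts as a reflection, and the Gelfond--Schneider theorem applies to the lengths of its two eigenvectors. Their finiteness proof rests on Silverman's lower bound for the regulator. Harron, Holmes and Vemulapalli \cite{HHV} showed that the shapes of $D_5$ quintic fields of signature $(1,2)$ lie on one circular arc.

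In rank~$3$, Chari and O'Connor \cite{CO} study totally complex non-CM $D_4$ octic fields. For real Galois fields of any rank, Cruz \cite{Cruz} deduced from the Weak Schanuel Conjecture that the Gram matrix is generic among the Galois-invariant forms. The use of that conjecture to prove genericity comes from \cite{Cruz} and \cite{CHJNST}.

The three observations listed above are classical in themselves, the last going back to Kronecker. Our contribution is to show that they suffice.

\section{Preliminaries}

\subsection{Notation}

We follow the notation of \cite{CHJNST} where possible. Fields are counted up to isomorphism, and $D_n$ is the dihedral group of order $2n$.

\begin{center}
\begin{tabular}{|c|l|} \hline
\textit{Symbol} & \textit{Meaning} \\ \hline
$\tilde F$, $G$ & Galois closure of $F$ and its Galois group over $\Q$ \\
$\cF(G,r,s)$ & Fields with group $G$ and signature $(r,s)$ \\
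$\cF_{\CM}$, $\cF_{\nonCM}$ & The CM and the non-CM members of such a family \\
$\cG$ & $\{D_6,\ S_4,\ A_4\times C_2,\ S_4\times C_2\}$ \\
$\mathbb H$ & The plane $x_1+x_2+x_3=0$ in Euclidean $\R^3$ \\
$\zeta$ & $e^{\pi i/3}=(1+i\sqrt3)/2$ \\ \hline
\end{tabular}
\end{center}

\subsection{Plane lattices and their shapes}

Every plane lattice is similar to $\Z+\Z z$ for exactly one $z=x+iy\in\cS_2$, called its \emph{shape}, and $1$ is a shortest non-zero vector of $\Z+\Z z$. The lattice is \emph{hexagonal} if $z=\zeta$. The \emph{boundary} of $\cS_2$ consists of the points with $x=0$, $x=1/2$ or $|z|=1$. The last piece is the \emph{lower arc}; a lattice with shape on it has two independent shortest vectors. We recall two standard facts with their proofs.

\begin{lemma}\label{lem:symmetry}
A plane lattice preserved by a rotation of order $3$ is hexagonal. A plane lattice preserved by a reflection has its shape on the boundary of $\cS_2$.
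\end{lemma}

\begin{proof}
In the first case the lattice is a torsion-free module of rank~$1$ over the principal ideal domain $\Z[\zeta]$, so it is similar to $\Z[\zeta]$.

For the second, suppose that $0<x<1/2$ and $|z|>1$. For integers $m,n$ we have $|m+z|>|z|$ if $m\ne0$, and $|m+nz|\ge 2y>|z|$ if $|n|\ge2$. Thus $\pm1$ are the only shortest vectors of $\Z+\Z z$, and $\pm z$ are the only shortest vectors outside~$\Z$. A reflection preserving the lattice would send $(1,z)$ to $\pm(1,-z)$. Comparing inner products gives $x=-x$, a contradiction.
\end{proof}

\subsection{Log unit lattices and subfields}

Let $F$ have unit rank~$2$, and let $\rho_1,\rho_2,\rho_3:F\to\C$ represent its three infinite places. Put $\delta_j=1$ if $\rho_j$ is real and $\delta_j=2$ otherwise. The map
\[
\Log_F:O_F^\times\longrightarrow\mathbb H,\qquad u\longmapsto\bigl(\delta_j\log|\rho_j(u)|\bigr)_{j=1,2,3},
\]
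has the roots of unity as its kernel and a lattice $\Lambda_F$ of rank $2$ as its image. The \emph{unit shape} of $F$ is the shape of $\Lambda_F$. An automorphism of $F$ permutes the places, so it acts on $\Lambda_F$ by permuting coordinates.

If $F$ is a CM sextic field with totally real cubic subfield $K$, then the places of $F$ and $K$ correspond. We have $\Log_F=\Log_K\circ\N_{F/K}$ on $O_F^\times$, and in particular $\Log_F=2\Log_K$ on $O_K^\times$. Hence
\begin{equation}\label{eq:CM}
2\Lambda_K\subseteq\Lambda_F\subseteq\Lambda_K.
\end{equation}

\begin{lemma}\label{lem:subfield}
Let $F$ be quartic with $G\cong D_4$, or sextic with $G\in\cG$. Then $F$ has a subfield of index~$2$. In the sextic case, such a subfield is Galois over $\Q$ if and only if $G\cong A_4\times C_2$.
\end{lemma}

\begin{proof}
Let $H=\Gal(\tilde F/F)$. In the quartic case $H$ has order~$2$, so it lies in a subgroup of $D_4$ of order~$4$. In the sextic case $|G|=3\cdot2^k$ and $|H|=2^{k-1}$ for some $k$. So $H$ lies in a Sylow $2$-subgroup, and the cubic subfields of $F$ are the fixed fields of such subgroups. The Sylow $2$-subgroup of $A_4\times C_2$ is normal. Those of the other three groups are not, because these groups map onto~$S_3$.
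\end{proof}

\subsection{Logarithms of algebraic numbers}

By a \emph{logarithm} we mean a number $\lambda$ such that $e^\lambda$ is algebraic. All coordinates of vectors in $\Lambda_F$ are logarithms.

\begin{theorem}[Gelfond--Schneider for $m=2$, Baker in general; {\cite[Theorem~2.1]{Baker}}]
If logarithms $\lambda_1,\dots,\lambda_m$ are linearly independent over $\Q$, then they are linearly independent over $\Qbar$.
\end{theorem}

The conditional results of \cite{CHJNST} assume one of the following statements.

\begin{conjecture}[Weak Schanuel Conjecture]\label{conj:WSC}
Logarithms that are linearly independent over $\Q$ are algebraically independent.
\end{conjecture}

\begin{conjecture}[Four Exponentials Conjecture]\label{conj:4E}
If a $2\times2$ matrix of logarithms is singular, then its rows or its columns are linearly dependent over $\Q$.
\end{conjecture}

Both follow from Schanuel's conjecture, a proof of which was announced by OpenAI in December 2026, as reported in \cite[Remark~1]{Lawton}. We have not examined that proof and do not use it. We keep the two statements as hypotheses, as \cite{CHJNST} does.

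\section{Unit shapes in rank 2}

\subsection{The classification and the hexagonal case}

\begin{theorem}[{cf.\ \cite[Theorem~4.5]{CHJNST}}]\label{thm:main}
Let $F$ be a number field of unit rank~$2$ with unit shape $z=x+iy$.
\begin{enumerate}
\item If $F/\Q$ is Galois with group $C_3$, $C_6$ or $S_3$, or if $G\cong S_3\times C_3$, then $\Lambda_F$ is hexagonal.
\item If $F\in\cF(D_4,2,1)$, or $F\in\cF_{\nonCM}(G,0,3)$ with $G\in\cG$, then $z$ is transcendental and lies on the boundary of $\cS_2$. Only finitely many of these quartic (resp.\ sextic) fields contain a given real quadratic (resp.\ complex cubic) field and have their shape on the lower arc.
\item If $F\in\cF(S_3,3,0)$, or $F\in\cF_{\CM}(G,0,3)$ with $G\in\cG\setminus\{A_4\times C_2\}$, then $z$ is transcendental. Under Conjecture~\ref{conj:WSC}, the point $(x,y)$ lies in no proper Zariski-closed subset of $\C^2$ defined over $\Qbar$, and $z$ lies in the interior of $\cS_2$.
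\end{enumerate}
\end{theorem}

The three parts are Propositions~\ref{prop:hex}, \ref{prop:boundary} and~\ref{prop:interior}. The family omitted from part~3 is treated in Section~\ref{ss:exception}.

\begin{proposition}[Theorem~\ref{thm:main}, part 1]\label{prop:hex}
For $F$ as in part~1, the lattice $\Lambda_F$ is hexagonal.
\end{proposition}

\begin{proof}
The field $F$ has an automorphism $\sigma$ of order~$3$. This is clear if $F$ is Galois. If $G\cong S_3\times C_3$, the central factor $C_3$ maps $F$ to itself, and it acts non-trivially because $\Gal(\tilde F/F)$ contains no non-trivial normal subgroup of~$G$.

If $\sigma$ fixed a place, we would have $\rho_j\sigma\in\{\rho_j,\bar\rho_j\}$, hence $\rho_j\sigma^2=\rho_j$ and $\sigma^2=1$. So $\sigma$ permutes the three coordinates cyclically. This is a rotation of $\mathbb H$ of order~$3$, and Lemma~\ref{lem:symmetry} applies.
\end{proof}

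\subsection{Unit shapes on the boundary}\label{ss:boundary}

Let $F$ be as in part~2 of Theorem~\ref{thm:main}. Let $K$ be any subfield of index~$2$, which exists by Lemma~\ref{lem:subfield}, and let $\gamma$ generate $\Gal(F/K)$. If $F$ is quartic, then $K$ is real quadratic. If $F$ is sextic, then $K$ is a complex cubic field, since $F$ is not CM.

Thus $K$ has two infinite places and $F$ has three, so exactly one of the two splits. Let $\rho_1,\rho_2$ lie above it. In the quartic case $\rho_1$ and $\rho_2$ are real, and in the sextic case they lie above the complex place of~$K$. The automorphism $\gamma$ acts on $\Lambda_F$ as the reflection that swaps the first two coordinates. Choose $\epsilon\in O_K^\times$ of infinite order, and put $\eta=u/\gamma(u)$ for some $u\in O_F^\times$ with $\Log_F(u)$ off the axis of this reflection. Then
\begin{equation}\label{eq:axes}
\Log_F(\epsilon)=(a,a,-2a),\qquad \Log_F(\eta)=(b,-b,0),\qquad ab\ne0.
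\end{equation}

\begin{lemma}\label{lem:two}
The ratio $a/b$ is irrational.
\end{lemma}

\begin{proof}
Suppose that $ma=nb$ with non-zero integers $m,n$. Then $w=\epsilon^m\eta^n$ has $\Log_F(w)=(2ma,0,-2ma)$. Regard $F$ as a subfield of $\C$ through $\rho_2$. Then $|w|=1$ but $w$ is not a root of unity, so $w$ is not real. This is already a contradiction in the quartic case.

In the sextic case, $\bar w=w^{-1}$ shows that complex conjugation is an automorphism of $\Q(w)$ of order~$2$, so $\Q(w)$ has degree $2$ or~$6$. An imaginary quadratic field has no unit of infinite order. Hence $F=\Q(w)$, and $F$ is stable under complex conjugation. Since $K$ is not real, $F$ then contains two, and so all three, conjugates of a generator of~$K$. Therefore $F$ is the Galois closure of $K$, contradicting $|G|>6$.
\end{proof}

\begin{proposition}[Theorem~\ref{thm:main}, part 2]\label{prop:boundary}
The shape $z$ of $\Lambda_F$ is a transcendental point of the boundary of $\cS_2$. For fixed $K$, it lies on the lower arc for only finitely many~$F$.
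\end{proposition}

\begin{proof}
Since $\gamma$ acts as a reflection, $z$ is on the boundary by Lemma~\ref{lem:symmetry}. If $z$ were algebraic, then so would be the ratio of the lengths of any two non-zero lattice vectors. For the vectors in \eqref{eq:axes} this ratio is $\sqrt3\,|a/b|$, which is transcendental by Lemma~\ref{lem:two} and the Gelfond--Schneider theorem.

Now fix $K$ and $\epsilon$. This determines $a$ up to sign, so $C=\|\Log_F(\epsilon)\|=\sqrt6\,|a|$ does not depend on~$F$. If $z$ is on the lower arc, then $\Lambda_F$ has two independent vectors of length at most~$C$. As $K$ has unit rank~$1$, one of them is $\Log_F(w)$ for a unit $w\notin K$, and then $F=K(w)$. But $w$ is an algebraic integer of degree at most~$6$ whose conjugates all have absolute value at most~$e^C$. Its minimal polynomial therefore has bounded coefficients, which leaves finitely many possibilities for $w$, and hence for~$F$.
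\end{proof}

\subsection{Unit shapes in the interior}

\begin{lemma}\label{lem:four}
Let $K$ be a non-Galois totally real cubic field, and let $(s_1,s_2,s_3)$ and $(t_1,t_2,t_3)$ be independent vectors of $\Lambda_K$. Then $s_1,s_2,t_1,t_2$ are linearly independent over~$\Q$.
\end{lemma}

\begin{proof}
Write the two vectors as $\Log_K(u)$ and $\Log_K(v)$. Exponentiating an integer relation $ms_1+nt_1=ps_2+qt_2$ gives
\[
\rho_1(u^mv^n)=\pm\rho_2(u^pv^q).
\]
As $K$ is not Galois, the cubic fields $\rho_1(K)$ and $\rho_2(K)$ are distinct, so they meet in~$\Q$. Both sides are therefore rational units, that is, $\pm1$. Since $u$ and $v$ are independent, $m=n=p=q=0$.
\end{proof}

\begin{proposition}[Theorem~\ref{thm:main}, part 3]\label{prop:interior}
For $F$ as in part~3, the unit shape $z=x+iy$ is transcendental. Under Conjecture~\ref{conj:WSC}, the numbers $x$ and $y$ are algebraically independent over~$\Qbar$, and $z$ lies in the interior of $\cS_2$.
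\end{proposition}

\begin{proof}
Let $K$ be the totally real cubic subfield of $F$, with $K=F$ if $F$ is cubic. By Lemma~\ref{lem:subfield} and \eqref{eq:CM}, the field $K$ is not Galois and $\Lambda_F\subseteq\Lambda_K$.

For $\xi\in\{\zeta,\bar\zeta\}$, the map $(x_1,x_2,x_3)\mapsto x_1+\xi x_2$ is a similarity from $\mathbb H$ to $\C$, because $x_1^2+x_2^2+x_3^2=2|x_1+\xi x_2|^2$ on $\mathbb H$. The two choices of $\xi$ give the two orientations. So for one of them, $\Lambda_F$ has a basis $(s_1,s_2,s_3)$, $(t_1,t_2,t_3)$ with
\begin{equation}\label{eq:shape}
t_1+\xi t_2=z\,(s_1+\xi s_2).
\end{equation}
By Lemma~\ref{lem:four} and Baker's theorem, this linear relation cannot have algebraic coefficients. Hence $z$ is transcendental.

Under Conjecture~\ref{conj:WSC}, Lemma~\ref{lem:four} shows that $s_1,s_2,t_1,t_2$ are algebraically independent. Taking real and imaginary parts in \eqref{eq:shape}, we see that all four lie in $\Qbar(s_1,s_2,x,y)$. This field thus has transcendence degree~$4$, so $x$ and $y$ are algebraically independent over $\Qbar$. In particular $x(2x-1)(x^2+y^2-1)\ne0$, and $z$ is an interior point.
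\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:4E}
To place $z$ in the interior, Conjecture~\ref{conj:4E} is enough. If $z$ is on the boundary, then one of the pairs $\{1,z\}$, $\{1,2z-1\}$, $\{1+z,1-z\}$ is orthogonal. The corresponding non-zero vectors $s,t\in\Lambda_F\subseteq\Lambda_K$ satisfy
\[
0=\langle s,t\rangle=\det\begin{bmatrix} s_1&-s_2\\ t_1+2t_2&2t_1+t_2\end{bmatrix}.
\]
The four entries are linearly independent over $\Q$ by Lemma~\ref{lem:four}, contradicting Conjecture~\ref{conj:4E}.
\end{remark}

\subsection{CM sextic fields with group \texorpdfstring{$A_4\times C_2$}{A4 x C2}}\label{ss:exception}

The next result shows that part~3 of Theorem~\ref{thm:main} does not extend to the remaining group in $\cG$.

\begin{proposition}\label{prop:exception}
The family $\cF_{\CM}(A_4\times C_2,0,3)$ is not empty, and each of its members has unit shape $\zeta$ or $i\sqrt3$.
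\end{proposition}

\begin{proof}
Let $F$ be in this family. Its totally real cubic subfield $K$ is cyclic by Lemma~\ref{lem:subfield}, so $\Lambda_K$ is hexagonal. By \eqref{eq:CM}, $\Lambda_F$ is similar to a lattice between $2\Z[\zeta]$ and $\Z[\zeta]$. The two extremes have shape~$\zeta$. The other three are permuted cyclically by multiplication by $\zeta$, and one of them is $\Z+2\zeta\Z=\Z+i\sqrt3\,\Z$.

For an example, let $\alpha=3+2\cos(2\pi/7)$, a root of $T^3-8T^2+19T-13$. It is a totally positive element of norm $13$ in the cyclic cubic field $K$ of conductor~$7$, so $F=K(\sqrt{-\alpha})$ is CM. Since $13$ is unramified in $K$, the conjugates $\alpha_1,\alpha_2,\alpha_3$ of $\alpha$ generate three distinct prime ideals. Hence the $-\alpha_j$ are independent modulo squares, and $\tilde F=K(\sqrt{-\alpha_1},\sqrt{-\alpha_2},\sqrt{-\alpha_3})$ has group $C_2^3$ over~$K$. An element of $G$ of order~$3$ permutes the three factors cyclically, so $G\cong C_2\wr C_3\cong A_4\times C_2$.
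\end{proof}

\section{The unit shape as an invariant of non-CM \texorpdfstring{$D_6$}{D6} sextic fields}\label{sec:D6}

Let $F\in\cF_{\nonCM}(D_6,0,3)$, and keep the notation of Section~\ref{ss:boundary}. Inverting $\eta$ if necessary, we may assume that $b>0$. We regard $\tilde F$ as a subfield of $\C$, so that $G$ acts transitively on the embeddings of $F$ and on those of~$K$. Both $e^a=\rho_1(\epsilon)\bar\rho_1(\epsilon)$ and $e^b=\rho_1(\eta)\bar\rho_1(\eta)$ lie in $\tilde F$.

We apply Conjecture~\ref{conj:4E} to the same relation as \cite{CHJNST}. The following lemma takes the place of their decomposition of $\Q\otimes\Lambda_{\tilde F}$ and their case analysis of the intersection of two Galois closures.

\begin{lemma}\label{lem:generate}
For every integer $n\ge1$, the conjugates of $e^{nb}$ generate $\tilde F$.
\end{lemma}

\begin{proof}
Let $N$ be the normal subgroup of $G$ fixing all these conjugates. For $g\in N$ we have $|g\rho_1(\eta)|\cdot|g\bar\rho_1(\eta)|=e^b$. By \eqref{eq:axes}, every embedding $\rho$ of $F$ satisfies $|\rho(\eta)|\le e^{b/2}$, with equality only for $\rho_1$ and $\bar\rho_1$. So $N$ preserves the pair $\{\rho_1,\bar\rho_1\}$.

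This pair restricts to the two non-real embeddings of $K$, so $N$ fixes the real one. Being normal, $N$ fixes all three. As $\rho_1$ and $\bar\rho_1$ differ on $K$, it follows that $N$ fixes $\rho_1$, and by normality it fixes every embedding of~$F$. Thus $N$ is trivial.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.6]{CHJNST}}]\label{thm:complete}
Assume Conjecture~\ref{conj:4E}. Two fields $F,F'\in\cF_{\nonCM}(D_6,0,3)$ have the same unit shape if and only if they are isomorphic.
\end{theorem}

\begin{proof}
Isomorphic fields have the same shape. Conversely, let $T:\Lambda_F\to\Lambda_{F'}$ be a similarity, and mark the data attached to $F'$ with primes. The product of the reflections $T\gamma T^{-1}$ and $\gamma'$ is a rotation preserving $\Lambda_{F'}$. It equals $\pm1$, because a lattice with a non-real multiplier has a quadratic shape, which Proposition~\ref{prop:boundary} excludes. So $T$ sends the two vectors in \eqref{eq:axes} to rational multiples of their counterparts for $F'$, in some order. Comparing ratios of lengths gives
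\[
\det\begin{bmatrix} a&b\\ q\lambda&\mu\end{bmatrix}=0,\qquad\text{where } q\in\Q^\times \text{ and } \{\lambda,\mu\}=\{a',b'\}.
\]
The columns are independent over $\Q$ by Lemma~\ref{lem:two}, so the rows are dependent. Hence $nb=m\mu$ for some integers $m$ and $n\ge1$, and $e^{nb}\in\tilde F'$. Lemma~\ref{lem:generate} gives $\tilde F\subseteq\tilde F'$, and equality holds because both fields have degree~$12$.

Thus $F$ and $F'$ are isomorphic to the fixed fields of two non-central involutions in $G\cong D_6$. Such involutions form two conjugacy classes. Complex conjugation lies in one of them: it is not central, since it fixes one embedding of $K$ and moves the others. Neither $F$ nor $F'$ has a real embedding, so their involutions both lie in the other class. Hence $F\cong F'$.
\end{proof}

\section{Conclusion and open questions}

Once the symmetries coming from automorphisms of $F$ are accounted for, the statements about transcendence and genericity reduce to two linear independence results over $\Q$, Lemmas~\ref{lem:two} and~\ref{lem:four}. Each is proved by comparing two conjugates of a field. We have not treated the fields outside Theorem~\ref{thm:main}, whose shapes are predicted in \cite[Conjecture~4.6]{CHJNST} to be interior and transcendental. Relation \eqref{eq:shape} and the determinant in Remark~\ref{rem:4E} are available for every field of unit rank~$2$. A natural next step is therefore to determine, for each remaining Galois group, the rational relations among $s_1,s_2,t_1,t_2$.

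\end{document}
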